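\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\y}{\boldsymbol{y}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\title{Feedback Insertion-Deletion Codes of Optimal Size\\ over Every Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender transmits $n$ symbols from an alphabet of size $q$ and sees the channel output after each of them, while an adversary makes at most $t$ insertions and deletions. Maringer, Polyanskii, Vorobyev and Welter found the best asymptotic rate for $q=2$ and asked about larger alphabets. We determine the maximal number of messages, for all $q$, $n$ and $t$, up to an absolute constant factor. This gives the asymptotic rate for every alphabet and every fraction of errors, and it sharpens the binary result from a factor $2^{o(n)}$ to a constant. We show that the problem is equivalent to correcting substitutions with a sender who must repeat each symbol until it is received. This restriction can reduce the size of a code, but we prove that it never costs more than a constant factor. Our codes can be encoded and decoded in polynomial time.
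\end{abstract}

\section{Introduction}
Codes for insertions and deletions go back to Levenshtein~\cite{Lev}. These errors shift the positions of all later symbols, which makes them much harder to handle than substitutions. We refer to~\cite{CR} for a survey, and to~\cite{CDR} for the recent determination of the binary list-decoding capacity for insertions.

Noiseless feedback has mostly been studied for substitutions. For the binary alphabet, the optimal rate is due to Berlekamp~\cite{Ber} and Zigangirov~\cite{Zig}, who analyzed a scheme of Horstein~\cite{Hor}. Spencer~\cite{Spe} settled the case of a fixed number of errors and large length. For $q\ge3$, Ahlswede, Deppe and Lebedev~\cite{ADL} gave an upper bound on the rate. Their rubber method attains it for error fractions of at least $1/q$ and for countably many smaller ones; see also~\cite{Leb}. Ruzomberka, Jang, Love and Poor~\cite{RJLP} attained it for all sufficiently small fractions.

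Feedback codes for adversarial insertions and deletions were introduced by Maringer, Polyanskii, Vorobyev and Welter~\cite{MPVW}. They determined the asymptotic rate for $q=2$ and left the $q$-ary case open. Their lower bound uses a special feature of Horstein's binary scheme: after an error, the same symbol is sent again. They point out that a general substitution code cannot be used in its place. The rubber method, for instance, answers an error by switching to an erasing symbol. Thus even a complete solution of the $q$-ary substitution problem would give only an upper bound for insertions and deletions.

\subsection{Notation}
Let $\Sigma=\{0,\dots,q-1\}$ and $Q=q-1$. We write $\Sigma^*$ for the set of finite words, $|\y|$ for the length of a word, and $\y y$ for $\y$ followed by the symbol $y$. Put $x_+=\max\{x,0\}$ and
\[
V(j,e)=\sum_{i=0}^{e}\binom ji Q^i,\qquad H_q(x)=x\log_qQ-x\log_qx-(1-x)\log_q(1-x).
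\]
All constants in $O(\cdot)$, $\Omega(\cdot)$ and $\asymp$ are absolute. In particular, they do not depend on $q$. We use the standard consequences of Stirling's formula that, for $j\ge0$ and $0<p\le1/3$,
\begin{equation}\label{eq:bin}
\max_i\Pr[\Bin(j,p)=i]\ \asymp\ \Pr[\Bin(j,p)=\lfloor jp\rfloor]\ \asymp\ (1+jp)^{-1/2}.
\end{equation}

\subsection{Problem statement}
We use the model of~\cite{MPVW} over $\Sigma$. To transmit a message $m\in\{1,\dots,M\}$, the sender emits at step $i=1,\dots,n$ a symbol $c_i=c_i(m,\y_1,\dots,\y_{i-1})$. The adversary replaces it by a word $\y_i\in\Sigma^*$ and pays the number $\Delta(c_i,\y_i)$ of insertions and deletions needed. This number is $|\y_i|-1$ if $c_i$ occurs in $\y_i$, and $|\y_i|+1$ otherwise. The total payment is at most $t$. The receiver sees only the concatenation $\y_1\cdots\y_n$ and must always recover $m$. Let $M_q(n,t)$ be the largest $M$ for which this is possible.

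\subsection{Our contribution}
Put
\[
(\kappa,\tau_q,\beta_q)=\begin{cases}\bigl(2,\ \sqrt5-2,\ \frac{1+\sqrt5}2\bigr),&q=2,\\[3pt] \bigl(1,\ \frac1{q-1},\ q-1\bigr),&q\ge3,\end{cases}
\]
and
\[
R_q(\tau)=\begin{cases}(1+\tau)\left(1-H_q\!\left(\frac{\tau}{1+\tau}\right)\right),&0\le\tau\le\tau_q,\\ (1-\kappa\tau)_+\log_q\beta_q,&\tau>\tau_q.\end{cases}
\]

\begin{theorem}\label{th:main}
For all $q\ge2$, $n\ge1$ and $0\le t\le n/\kappa$,
\begin{equation}\label{eq:main}
M_q(n,t)\ \asymp\ q^{\,nR_q(t/n)}\sqrt{1+\min\Bigl\{t,\frac{n-\kappa t}{q}\Bigr\}}.
\end{equation}
The lower bound is attained by codes that can be encoded and decoded in time polynomial in $n$ and $q$. For $t\ge n/\kappa$ we have $M_q(n,t)\le\kappa$.
\end{theorem}

Hence $R_q(\tau)$ is the maximal asymptotic rate for every $q$ and $\tau$. For $q=2$ this statement is the main theorem of~\cite{MPVW}. For $q\ge3$ it answers the question raised there, and the rate is positive exactly when $\tau<1$. Theorem~\ref{th:main} also gives the second-order term $\frac12\log_qn$ for fixed $q$ and $0<\tau<1/\kappa$, and it covers the ranges $t=o(n)$ and $n-\kappa t=o(n)$.

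Our first step is an exact reformulation. Call a feedback substitution code \emph{persistent} if the sender repeats its symbol after every error. Let $P_q(N,t)$ be the maximal size of a persistent code of length $N$ correcting $t$ substitutions. Let $S_q(N,t)$ be the maximum without this restriction.

\begin{theorem}\label{th:equiv}
For all $q\ge2$, $n\ge1$ and $t\ge0$ we have $M_q(n,t)=P_q(n+t,t)$.
\end{theorem}

Persistence is a real restriction: Example~\ref{ex:gap} shows that $M_3(3,1)<S_3(4,1)$. We prove the upper bound in~\eqref{eq:main} for $S_q(n+t,t)$ and the lower bound for $P_q(n+t,t)$, so the loss is always bounded. This also settles mixed errors.

\begin{corollary}\label{cor:mixed}
Let the adversary make at most $t_i$ insertions, $t_d$ deletions and $t_s$ substitutions, where $t_d+t_s<n$. Then the maximal number of messages is $\asymp M_q(n-t_d-t_s,\ t_i+t_s)$.
\end{corollary}

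Several ingredients come from earlier work. The passage from insertions to substitutions and the role of retransmission are from~\cite{MPVW}. Strategies based on repetition were studied by Schalkwijk~\cite{Sch} and Veugen~\cite{Veu}. Our upper bound is a finite form of the volume and translation bounds of~\cite{Ber,ADL}. Describing a strategy by tables of error counts is Berlekamp's idea~\cite{Ber}, and the first entries of our binary tables follow his. Splitting evenly before a separate endgame is in the spirit of~\cite{Spe}; see~\cite{CE} for a related rounding problem. The new part is a family of tables that respects persistence at every error fraction and absorbs its own rounding errors.

\subsection{Outline}
Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:lower} turns persistent codes into insertion-deletion codes and reduces their construction to counting. The persistent code is built and analyzed in Section~\ref{sec:analysis}. Section~\ref{sec:concl} lists what remains open.

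\section{Upper bound on $M_q(n,t)$}\label{sec:upper}
Throughout, $N=n+t$ and $d=n-\kappa t$.

\subsection{Feedback substitution strategies}
A \emph{strategy} assigns a symbol $x(m,\y)$ to each message $m$ and each received word $\y$. The $i$th symbol of $\y$ is a \emph{match} for $m$ if $y_i=x(m,y_1\cdots y_{i-1})$, and a \emph{mismatch} otherwise. Let $\err(m,\y)$ count the mismatches. In an \emph{$(N,t)$-strategy}, every $\y\in\Sigma^N$ has at most one message with $\err(m,\y)\le t$. A strategy is \emph{persistent} if
\[
y\ne x(m,\y)\quad\Longrightarrow\quad x(m,\y y)=x(m,\y).
\]
Thus $S_q(N,t)$ and $P_q(N,t)$ are the largest numbers of messages in an $(N,t)$-strategy and in a persistent one.

\begin{lemma}\label{lem:trans}
Fix an $(N,t)$-strategy, an integer $i\ge0$ and a word $\y$ with $|\y|\le N$.
\begin{enumerate}
\item If $|\y|\ge N-2i$, then at most one message has $\err(m,\y)\le t-i$.
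\item If $q=2$ and $|\y|\ge N-3i$, then at most two messages have $\err(m,\y)\le t-i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Otherwise we extend $\y$ to length $N$ so that two of the messages each get at most $i$ new mismatches, which is a contradiction. In the first case, append the symbols of the two messages alternately.

In the second case, append the majority symbol of the three messages as long as each has at most $i$ new mismatches. Each step creates at most one mismatch in total. Suppose that one message reaches $i+1$ while the others have $e_1,e_2\le i$. Then fewer than $(i-e_1)+(i-e_2)$ steps remain. Follow the first of the two other messages for at most $i-e_2$ steps, and the second for the rest.
\end{proof}

\subsection{Construction of a persistent strategy from an insertion-deletion code}
The following construction is that of~\cite[Lemma 2]{MPVW}. We add the observation that its result is persistent.

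\begin{lemma}\label{lem:down}
$M_q(n,t)\le P_q(N,t)$.
\end{lemma}
\begin{proof}
Given a code and a message $m$, read a word $\y$ from the left and cut it into blocks $\y_1,\y_2,\dots$. The $i$th block ends at the first occurrence of $c_i(m,\y_1,\dots,\y_{i-1})$. Let $x(m,\y)$ be the symbol awaited after reading $\y$, or $0$ once $n$ blocks are complete. This strategy is persistent.

If $|\y|=N$ and $\err(m,\y)\le t$, there are at least $n$ matches, so all $n$ blocks are complete. Attach the leftover symbols to the last block. Then $\y$ is a channel output for $m$ with exactly $t$ insertions. So the decoder returns $m$ on $\y$, and $m$ is unique.
\end{proof}

\subsection{Parameters and the counting bound}
If $d\le0$, Lemma~\ref{lem:trans} with the empty word and $i=t$ gives $S_q(N,t)\le\kappa$. If $t=0$, then $M_q(n,t)=P_q(N,t)=S_q(N,t)=q^n$. In the remaining estimates we assume $t\ge1$ and $d\ge0$, and we put
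\[
p_q=\frac{\tau_q}{1+\tau_q},\quad p=\min\Bigl\{\frac tN,p_q\Bigr\},\quad \alpha=\frac{qp}Q,\quad \beta=q(1-p),\quad \sigma=\frac1\alpha,\quad \rho=\frac\beta\alpha,\quad W=\beta^n\alpha^t.
\]

\begin{proposition}\label{prop:par}
The parameters have the following properties.
\begin{enumerate}
\item $\beta+Q\alpha=q$. Also $\alpha\beta^\kappa\le1$, with equality if $p=p_q$.
\item $\sigma\ge\beta\ge\max\{Q,\sqrt q,3/2\}$, $\sigma\ge2$, $\rho\ge4$ and $(\kappa+1)p\le2/3$.
\item $W=q^{nR_q(t/n)}$ and $q^{d/2}\le W\le q^d$.
\item $dp\asymp\min\{t,d/q\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
At $p=p_q$ we have $\beta=\beta_q$ and $\alpha=\beta_q^{-\kappa}$. Decreasing $p$ decreases $\alpha$ and increases $\beta$. The quantity $1-\alpha\beta^\kappa$ equals $(1-\alpha)(1-Q\alpha)$ for $q\ge3$ and $(1-\alpha)(\alpha^2-3\alpha+1)$ for $q=2$. This gives the first two items.

The formula for $W$ follows by substitution. We have $W=\beta^d(\alpha\beta^\kappa)^t\le q^d$. Since $p$ maximizes $(1-p)^np^t$ on $(0,p_q]$, also $W\ge\beta_q^d\ge q^{d/2}$.

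Finally, $1/(3q)\le p_q\le1/q$, so $dp\le\min\{t,d/q\}$. If $p=p_q$, then $dp\ge d/(3q)$. If $p=t/N$, then $d=N(1-(\kappa+1)p)\ge N/3$, so $dp\ge t/3$.
\end{proof}

So~\eqref{eq:main} says that $M_q(n,t)\asymp W\sqrt{1+dp}$.

\begin{lemma}\label{lem:upper}
$S_q(N,t)=O\bigl(W\sqrt{1+dp}\bigr)$.
\end{lemma}
\begin{proof}
Let $s=\lfloor dp/(1-(\kappa+1)p)\rfloor$ and $N'=d+(\kappa+1)s=N-(\kappa+1)(t-s)$. Then $s\le3dp$ and $s=\lfloor N'p\rfloor$. Also $s\le t$, with equality if $p=t/N$.

Each message has at most $s$ mismatches on exactly $V(N',s)$ words of length $N'$. By Lemma~\ref{lem:trans} with $i=t-s$, each word serves at most $\kappa$ messages. Therefore
\[
S_q(N,t)\le\frac{\kappa q^{N'}}{\binom{N'}sQ^s}=\frac{\kappa\,\beta^d(\alpha\beta^\kappa)^s}{\Pr[\Bin(N',p)=s]}.
\]
The numerator is $\kappa W$, because either $s=t$ or $\alpha\beta^\kappa=1$. Now apply~\eqref{eq:bin}.
\end{proof}

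\section{Lower bound on $M_q(n,t)$}\label{sec:lower}

\subsection{Construction of an insertion-deletion code from a persistent strategy}
\begin{proof}[Proof of Theorem~\ref{th:equiv}]
By Lemma~\ref{lem:down}, it remains to build a code from a persistent $(N,t)$-strategy. Send $c_i=x(m,\y_1\cdots\y_{i-1})$. If $c_i$ occurs in $\y_i$, then by persistence its first occurrence is a match. Hence, whether or not it occurs, the number of matches minus the number of mismatches inside $\y_i$ is at least $1-\Delta(c_i,\y_i)$. Summing over $i$, the received word satisfies $|\y|-2\err(m,\y)\ge n-t$. Equivalently,
\begin{equation}\label{eq:dec}
\err(m,\y)\le t-\lceil(N-|\y|)/2\rceil.
\end{equation}
Since $|\y|\le N$, Lemma~\ref{lem:trans} shows that only one message satisfies~\eqref{eq:dec}.
\end{proof}

\begin{example}\label{ex:gap}
The ternary Hamming code gives $S_3(4,1)=9$. Suppose that a persistent $(4,1)$-strategy has $9$ messages. Since $9V(4,1)=3^4$, every word of length $4$ has exactly one message with at most one mismatch.

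If $b$ messages start with a given symbol, counting the words that start with it gives $7b+(9-b)=27$, so $b=3$. After the output $0$, the six messages with a mismatch must repeat their nonzero symbols. If $b'$ of the other three now send $0$, counting the words that start with $00$ gives $5b'+(3-b')=9$. This is impossible, so $M_3(3,1)\le8$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:mixed}]
Let $n'=n-t_d-t_s$ and $t'=t_i+t_s$. We show that the maximum lies between $P_q(n'+t',t')$ and $S_q(n'+t',t')$. The claim then follows from Theorem~\ref{th:equiv}, Lemma~\ref{lem:upper} and Theorem~\ref{th:pers} below. (If $n'\le\kappa t'$, all these quantities are $1$ or $2$.)

Use a persistent strategy as above. Each transmitted symbol that survives produces a match. So the true message has at least $n'$ matches and at most $t'$ mismatches. After the word is truncated or padded to length $n'+t'$, any such message still has at most $t'$ mismatches. Hence it is unique.

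Conversely, given a code, let the adversary delete the first $t_d$ symbols. Form the other blocks as in Lemma~\ref{lem:down}, except that each of the first $t_s$ mismatches also ends a block and counts as a substitution. Consider a word of length $n'+t'=n-t_d+t_i$ with at most $t'$ mismatches. Until the last block is complete, at most $t_i$ symbols fail to end a block. So all blocks are completed, and the word is a legal output. This gives an $(n'+t',t')$-strategy.
\end{proof}

\subsection{Layouts}
A \emph{layout} $X$ is a set of \emph{slots}, each with an integer \emph{level} and a \emph{label} in $\Sigma$. The number $X(e,z)$ of slots with level $e$ and label $z$ is finite, and the levels are bounded below. A message will occupy a slot whose label is its next symbol and whose level is at most its number of mismatches.

When $y$ is received, the slots with label $y$ are \emph{free} and the others are \emph{held}. The \emph{updated level} of a slot of level $e$ is $e$ if it is free and $e+1$ if it is held. We write $X\xrightarrow{y}X'$ if the slots of $X$ with updated level at most $t$ can be injected into $X'$ so that
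\begin{itemize}
\item each slot goes to a slot whose level is at most its updated level, and
\item held slots keep their labels.
\end{itemize}
We write $X\preceq X'$ if the slots of $X$ with level at most $t$ can be injected into $X'$ without changing labels or raising levels. Clearly $X\xrightarrow{y}X'\preceq X''$ implies $X\xrightarrow{y}X''$.

\begin{lemma}\label{lem:layout}
Let layouts $X_{\y}$, $|\y|\le N$, satisfy $X_{\y}\xrightarrow{y}X_{\y y}$. Suppose that the initial layout has at least $M$ slots of level at most $0$, and that each $X_{\y}$ with $|\y|=N$ has at most one slot of level at most $t$. Then $P_q(N,t)\ge M$.
\end{lemma}
\begin{proof}
Put the messages in distinct slots of level at most $0$. Each message sends the label of its slot and follows the injections. If its updated level exceeds $t$, it leaves the layout and repeats its last symbol forever. The strategy is persistent. The level of a message never exceeds its number of mismatches. So the messages with at most $t$ mismatches occupy distinct slots of level at most $t$.
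\end{proof}

Given $X$, $y$ and $X'$, the \emph{surplus} at level $e$ is the number of slots of $X'$ with level $e$ minus the number of slots of $X$ with updated level $e$. The \emph{label condition} is
\begin{equation}\label{eq:label}
X'(e+1,z)\ge X(e,z)\qquad\text{for all $e$ and all $z\ne y$}.
\end{equation}

\begin{lemma}\label{lem:hall}
If~\eqref{eq:label} holds and, for every $e$, the surpluses at levels at most $e$ have a nonnegative sum, then $X\xrightarrow{y}X'$.
\end{lemma}
\begin{proof}
By~\eqref{eq:label}, the held slots can be placed at exactly their updated levels. For each $e$, the unused slots of level at most $e$ are then at least as many as the free slots of level at most $e$. Match the free slots to the unused ones, both in increasing order of level.
\end{proof}

\subsection{Intuition behind the algorithm}
This subsection is informal. While all levels are crowded, we can split every level evenly among the labels. This is compatible with persistence as long as the counts grow with the level.

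The difficulty is that one message, the \emph{leader}, may get far ahead. Its nearest rivals must then avoid its label, although a held message cannot be relabeled. We therefore keep almost all messages in a \emph{reservoir}, in which the leader's label is emptied gradually as the lead grows. The reservoir has real-valued counts, and rounding them loses fewer than $q$ slots per level and step. The displaced messages move to a \emph{front}. This is a small integer layout that contains the leader and gains $q$ spare slots per level and step.

\section{Analysis of the persistent strategy}\label{sec:analysis}
Together with Theorem~\ref{th:equiv} and Lemma~\ref{lem:upper}, the next statement proves~\eqref{eq:main}.

\begin{theorem}\label{th:pers}
$P_q(N,t)=\Omega\bigl(W\sqrt{1+dp}\bigr)$.
\end{theorem}

\subsection{Preliminaries}
\textbf{States.} A \emph{state} is a triple $(a,k,\ell)$ with $a\in\mathbb Z$, $\ell\in\Sigma$ and an integer $k\ge k_0$. Here $k_0=0$ for $q\ge3$ and $k_0=-2$ for $q=2$. The state is \emph{symmetric} if $k<k_0+\kappa$. Its \emph{position} is
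\[
\psi=a+\frac{k}{\kappa+1}.
\]
The \emph{regular move} on output $y$ goes \emph{up} to $(a,k+1,y)$ if the state is symmetric or $y=\ell$. Otherwise it goes \emph{down} to $(a+1,k-\kappa,\ell)$. In both cases $\psi$ grows by $1/(\kappa+1)$. A \emph{correction} replaces $k$ by $k-1$, and it is allowed when $k>k_0$.

\medskip\noindent
\textbf{The front and the tight layout.} We attach to each state a layout $G$, the front, and for $q\ge3$ also a \emph{tight} layout $T$. For $k\ge0$, each of them has a \emph{leader slot} with level $a$ and label $\ell$. In addition, at level $a+k+r$, $r\ge0$, it has $A(k,r)$ slots with label $\ell$ and $B(k,r)$ slots with each other label. We always take $A(k,0)=0$. With $\xi_r=1+\lfloor3r/2\rfloor$, the other values are as follows.
\[
\begin{array}{l|c|c|c}
&B(k,0)&A(k,r),\ r\ge1&B(k,r),\ r\ge1\\\hline
G,\ q=2&k&r^2&r^2+r+1+3kr\\
G,\ q\ge3&k+1&r^2+1&r^2+1+k\xi_r\\
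T,\ q\ge3&Q^k&(Q-1)Q^{k+2r-1}&(Q-1)Q^{k+2r-1}
\end{array}
\]
For $q=2$ and $k\in\{-1,-2\}$, the front has $D_{|k|}(r)$ slots of each label at level $a+r$, $r\ge0$, where
\[
D_1(0)=1,\quad D_1(1)=3,\quad D_1(r)=r^2+r+2\ \ (r\ge2);\qquad D_2(0)=2,\quad D_2(r)=(r+1)^2\ \ (r\ge1).
\]
In a symmetric state, the slot counts of $G$ and $T$ do not depend on the label. In every state,
\begin{equation}\label{eq:one}
\text{all slots of $G$ or $T$, except at most one, have level at least $a+k_+\ge\psi$.}
\end{equation}

\medskip\noindent
\textbf{Time parameters.} Let $J=\lfloor d/4\rfloor$ and $v=\log_\rho\beta$. Since $\alpha\beta^\kappa\le1$, we have $0<v\le1/(\kappa+1)$. For $q=2$ put $K=153$. For $q\ge3$ let $K$ be the least integer with $K(1/2-v)\ge53$, or $K=N-J$ if there is no such integer up to $N-J$. Put $L=N-K$. Define $u_j(e)$ and the real numbers $\varphi_j$ by
\begin{equation}\label{eq:u}
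u_j(e)=\tfrac14Q^K\beta^{L-j}\rho^{e-t}=\rho^{\,e-\varphi_j-50}.
\end{equation}
Then $\varphi_{j+1}=\varphi_j+v$. Fix rational numbers $\omega_j$ with $(1-\alpha^{10})\alpha^{\varphi_j}\le\omega_j\le\alpha^{\varphi_j}$. (Rationality matters only for the running time.)

\medskip\noindent
\textbf{The reservoir.} At time $j$ and in state $(a,k,\ell)$, define for each level $e$
\[
u=u_j(e),\qquad w=\omega_j\sigma^{e-58},\qquad h=\sigma^{e-a-70},\qquad C(e)=(u-h)_++(w-h)_+.
\]
Let $C^\up$ and $C^\dn$ be the same function at time $j+1$, with $a$ and with $a+1$, respectively. Put
\[
f(e,\ell)=C^\up(e)-C(e-1),\qquad f(e,z)=\frac{C(e)-C^\up(e)}Q\quad(z\ne\ell).
\]
The reservoir $F$ has $F(e,z)=\lfloor f(e,z)\rfloor$ if $C(e)\ge1$, and $F(e,z)=0$ otherwise. We also write
\[
\bar u=\frac{(1-\alpha)u}{\beta}=\Bigl(1-\frac1\rho\Bigr)\frac uq\in\Bigl[\frac{3u}{4q},\frac uq\Bigr].
\]

\subsection{High-level analysis}
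The first lemma describes how the front and the tight layout evolve.

\begin{lemma}\label{lem:front}
Let $(a',k',\ell')$ arise from a state by the regular move on $y$, possibly followed by one correction. Then the two fronts satisfy~\eqref{eq:label}. All surpluses are nonnegative, and those at levels at least $a'+k'_++6$ are at least $q$. If $q\ge3$ and there is no correction, then the two tight layouts satisfy $T\xrightarrow{y}T'$.
\end{lemma}

Between times $J$ and $L$, the state is governed by the following rule. At time $J$, take $k=k_0$, $\ell=0$, and $a$ such that $\varphi_J<\psi\le\varphi_J+1$. To pass from time $j$ to time $j+1$, make the regular move. Then make one correction if $\psi>\varphi_{j+1}$ and $k>k_0$.

\begin{lemma}\label{lem:track}
Under this rule, $|\psi-\varphi_j|\le1$ at every time $j$.
\end{lemma}

The next two lemmas concern states produced by this rule.

\begin{lemma}\label{lem:size}
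If $C(e)\ge1$, then $e\ge a+k_++6$ and $0\le f(e,z)\le6u/(5q)$ for all $z$. If the state is symmetric and $u\ge4q$, then $C(e)\ge1$ and $f(e,z)\ge u/(4q)$ for all $z$.
\end{lemma}

\begin{lemma}\label{lem:step}
The disjoint unions of front and reservoir at consecutive times satisfy $G\sqcup F\xrightarrow{y}G'\sqcup F'$.
\end{lemma}

We postpone the proofs of these four lemmas to Section~\ref{sec:proofs} and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{th:pers}]
Let $d_0$ be a sufficiently large absolute constant. Suppose first that $d<d_0$. By Proposition~\ref{prop:par}, it suffices to find $\Omega(q^d)$ messages. This is trivial if $q=2$ or $d=0$. Otherwise use tight layouts and regular moves, starting from the state $(1-d,d-1,0)$. There are at least $Q^d\ge2^{-d}q^d$ slots of level $0$. The final position is $(1-d+N)/2=t+1/2$. So~\eqref{eq:one} and Lemmas~\ref{lem:layout} and~\ref{lem:front} apply.

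Now let $d\ge d_0$. Then $L\ge J$, and $L>J$ if $q=2$. We first show that
\begin{equation}\label{eq:loss}
(\beta/Q)^K=O(1).
\end{equation}
This is clear if $q=2$ or $\beta=Q$. Otherwise let $\varepsilon=\beta-Q=1-Q\alpha\in(0,1)$. Then
\[
\ln\frac\sigma\beta=-\ln(1-\varepsilon)-\ln\Bigl(1+\frac\varepsilon Q\Bigr)\ge\frac\varepsilon2,\qquad
\frac1{1/2-v}=2+\frac{4\ln\beta}{\ln(\sigma/\beta)}\le2+\frac{8\ln q}\varepsilon.
\]
Thus $K=O(\varepsilon^{-1}\ln q)$ and $K\ln(\beta/Q)\le K\varepsilon/Q=O(1)$, as claimed. We now construct the layouts in three phases.

\medskip\noindent
\textbf{Phase 1: times $0$ to $J$.} Let $M$ be a multiple of $q^{J+1}$. Use the layouts with
\[
E_j(e,z)=M\,V(j,e)/q^{j+1}\qquad(e\ge0).
\]
The layout $E_0$ has $M$ slots of level $0$. Since $V(j+1,e)=V(j,e)+QV(j,e-1)$, all surpluses vanish. Since $V(j+1,e+1)\ge qV(j,e)$, the label condition holds. So $E_j\xrightarrow{y}E_{j+1}$ by Lemma~\ref{lem:hall}.

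Take the largest such $M$ for which
\begin{equation}\label{eq:fit}
E_J(e,z)\le\frac{u_J(e)}{4q}\qquad(0\le e\le t).
\end{equation}
As $W=\beta^N\rho^{-t}$, this condition reads $M\,V(J,e)q^{-J}\beta^J\rho^{-e}\le\frac1{16}(Q/\beta)^KW$. By~\eqref{eq:bin},
\[
V(J,e)q^{-J}\beta^J\rho^{-e}=\sum_{i\le e}\Pr[\Bin(J,p)=i]\,\rho^{i-e}=O\bigl((1+Jp)^{-1/2}\bigr).
\]
By~\eqref{eq:loss}, condition~\eqref{eq:fit} therefore holds whenever $M\le M^*=\gamma W\sqrt{1+dp}$, for an absolute constant $\gamma>0$. For $d_0$ large we have $M^*\ge\gamma q^{d/2}\ge q^{J+1}$. Hence $M\ge M^*/2$.

\medskip\noindent
\textbf{Phase 2: times $J$ to $L$.} This phase is skipped if $L=J$. Otherwise use the layouts $G\sqcup F$, whose moves are provided by Lemma~\ref{lem:step}. The state at time $J$ is symmetric. For $0\le e\le t$, the left side of~\eqref{eq:fit} is a positive integer, so $u_J(e)\ge4q$. Lemma~\ref{lem:size} then gives $E_J\preceq F$.

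\medskip\noindent
\textbf{Phase 3 for $q=2$: times $L$ to $N$.} We have $u_L(t)=1/4$, so $t-\varphi_L-50<0$. For $e\le t$ it follows that $w\le\sigma^{-8}$ and $C(e)<1$. Thus the reservoir has no slot of level at most $t$, and we drop it. Continue with the front alone and without corrections, using Lemmas~\ref{lem:front} and~\ref{lem:hall}. At time $L$ the position exceeds $t-51$ by Lemma~\ref{lem:track}. After $153$ regular moves it exceeds $t$.

\medskip\noindent
\textbf{Phase 3 for $q\ge3$: times $L$ to $N$.} Use tight layouts and regular moves, starting from a state $(a^*,k^*,\ell^*)$ with position $\psi^*=t+(1-K)/2$. The final position is $t+1/2$. We must choose this state so that the layout already present at time $L$ is $\preceq T$. At each level $e>a^*+k^*$, the number of slots of $T$ with each label is
\[
g(e)=(Q-1)Q^{2(e-\psi^*)-1}=(Q-1)Q^{K+2(e-t)-2}.
\]
Since $\rho\ge Q^2$ and $(Q-1)/Q^2\ge3/(4q)$, equation~\eqref{eq:u} gives
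\begin{equation}\label{eq:g}
g(e)\ge3u_L(e)/q\qquad(e\le t).
\end{equation}
If $L=J$, then $\psi^*=(1-d+J)/2\le-1$. Take $a^*=\lfloor\psi^*\rfloor$ and $\ell^*=0$. Then $a^*+k^*=\lceil\psi^*\rceil<0$, and $E_J\preceq T$ by~\eqref{eq:fit} and~\eqref{eq:g}.

If $L>J$, then $K(1/2-v)\ge53$. Let $(a,k,\ell)$ be the state at time $L$, with position $\psi$. Since $Q\le\beta$, equation~\eqref{eq:u} gives $\varphi_L\ge t-50-vK$. So $\psi\ge\psi^*+1$ by Lemma~\ref{lem:track}. Take
\[
a^*=\min\{a,\lfloor\psi^*\rfloor\},\qquad k^*=2(\psi^*-a^*),\qquad \ell^*=\ell.
\]
Then $a^*+k^*<a+k$: if $a^*=a$, then $k^*<k$, and otherwise $a^*+k^*=\lceil\psi^*\rceil<\psi\le a+k$. Map the leader slot of $G$ to that of $T$. All other slots of $G\sqcup F$ have levels $e=a+k+r$ with $r\ge0$. At such a level, the number of slots of $G$ with a given label is at most
\[
(k+1)(r+1)^2\le Q^{k+2r}=Q^{2(e-\psi)}\le g(e)/2.
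\]
For $e\le t$, the corresponding number for $F$ is at most $2g(e)/5$, by Lemma~\ref{lem:size} and~\eqref{eq:g}. Hence $G\sqcup F\preceq T$.

\medskip
In all cases the final position exceeds $t$. By~\eqref{eq:one} and Lemma~\ref{lem:layout}, $P_q(N,t)\ge M\ge M^*/2$.
\end{proof}

The analysis of the reservoir rests on two propositions, proved in Section~\ref{sec:props}. In both, the state is one produced by the rule, and we write $\nu=\omega_{j+1}/\omega_j$ and $\theta=1+Q\alpha$. Directly from the definitions,
\begin{equation}\label{eq:C}
\begin{aligned}
C^\up(e)&=(u/\beta-h)_++(\nu w-h)_+,\\
C^\dn(e)&=(u/\beta-\alpha h)_++(\nu w-\alpha h)_+,\\
C(e-1)&=\alpha(u/\beta-h)_++\alpha(w-h)_+.
\end{aligned}
\end{equation}
In particular, $C$ is nondecreasing, and it tends to $0$ as $e\to-\infty$ and to $\infty$ as $e\to\infty$.

\begin{proposition}\label{prop:est}
The following estimates hold.
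\begin{enumerate}
\item $\nu\le1$ and $q\nu\ge\theta+2q\alpha^{10}$.
\item In a symmetric state, $h\le\alpha^{10}w$.
\item If $u+w\ge1$, then $w\le\bar u/5$.
\item We can write $f(e,z)=f_1+f_2$, where $|f_2|\le w$ and $f_2=0$ if $h\ge w$. The term $f_1$ is a function of $(u,h)$ and of whether $z=\ell$. It is homogeneous of degree one in $(u,h)$, nonincreasing in $h$, and satisfies $(\bar u-h)_+\le f_1\le\bar u$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:flow}
Let primes refer to time $j+1$, after the output $y$. Then
\begin{enumerate}
\item $C(e-1)+f(e,y)\le C'(e)$ for all $e$;
\item if $C(e)\ge1$, then $f'(e+1,z)\ge f(e,z)$ for all $z$.
\end{enumerate}
\end{proposition}

\subsection{Proofs of lemmas}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:front}]
We first consider a regular move without correction, and we write a level of the new layout as $a'+k'_++r$. We show that all surpluses of $G$ are nonnegative and that they are at least $q$ for $r\ge5$.

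\textbf{Case $q\ge3$.} In a symmetric state we may assume $y=\ell$. The leader slot goes to the leader slot. With $A=B=0$ for negative $r$, the surplus at index $r$ is
\begin{align*}
\text{up:}\quad&A(k+1,r)+QB(k+1,r)-A(k,r+1)-QB(k,r),\\
\text{down:}\quad&A(k-1,r)+QB(k-1,r)-B(k,r)-A(k,r-1)-(Q-1)B(k,r-1),
\end{align*}
where $k\ge1$ in the second line. The label condition follows from
\begin{equation}\label{eq:mono}
B(k+1,r)\ge B(k,r),\qquad A(k-1,r+1)\ge A(k,r),\qquad B(k-1,r+1)\ge B(k,r).
\end{equation}

For $T$, substitution shows that all surpluses vanish and that~\eqref{eq:mono} holds. So $T\xrightarrow{y}T'$ by Lemma~\ref{lem:hall}.

For $G$, the inequalities~\eqref{eq:mono} hold because $\xi_r$ is increasing and $\xi_r\le2r+1$. The surplus of an up move is $Q-2$ for $r=0$, and $Q\xi_r-2r-1\ge r+Q-2$ for $r\ge1$. The surplus of a down move is $(Q-1)k-1$ for $r=0$ and $(Q-1)(k-1)$ for $r=1$. For $r\ge2$ we use $\xi_r+\xi_{r-1}=3r$ and $\xi_{r-1}\le2r-2$. The surplus is then
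\[
Q(2r-1-\xi_r)+(Q-1)k(\xi_r-\xi_{r-1})\ \ge\ r-2+(Q-2)(2r-1-\xi_{r-1})\ \ge\ r+Q-4.
\]

\textbf{Case $q=2$.} The next table lists all moves. The second column counts the old slots whose updated level has index $r$, apart from an old leader slot. That slot goes to the new leader slot if $k'\ge0$, and to a slot of level $a'$ otherwise. The surpluses take it into account.
\[
\begin{array}{l|l|c|c|c}
k\to k'&\text{free}+\text{held}&r=0&r=1&r\ge2\\\hline
-2\to-1&D_2(r)+D_2(r-1)&0&0&3\\
-1\to0&D_1(r)+D_1(r-1)&0&0&(r-3)_+\\
k\to k+1\ \ (k\ge0)&A(k,r+1)+B(k,r)&0&0&r-1\\
0\to-2&B(0,r+1)+A(0,r)&0&0&r-1\\
1\to-1&B(1,r)+A(1,r-1)&0&0&2\\
k\to k-2\ \ (k\ge2)&B(k,r-1)+A(k,r-2)&k-2&2k-2&3k-4
\end{array}
\]
Row by row, the label condition says that the held term is at most $D_1(r)$, $B(0,r)$, $B(k+1,r)$, $D_2(r)$, $D_1(r)$ and $A(k-2,r)$, respectively. Each of these inequalities is immediate from the definitions.

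\textbf{Corrections.} For $q\ge3$, the last two inequalities in~\eqref{eq:mono} show that a correction decreases no count $G(e,z)$.

For $q=2$, a correction decreases neither the number of slots at any level nor the number of those with label $\ell$. For $k\le0$ this follows by comparing with $D_1\le D_2$. For $k\ge1$ we have $A(k-1,r+1)\ge A(k,r)$, and the total at level $a+k+r$ grows by $2k+1$ if $r=0$ and by $r+3k$ if $r\ge1$. After a down move the held label is $\ell$, so~\eqref{eq:label} survives the correction. An up move followed by a correction restores the original slot counts. Then~\eqref{eq:label} holds because $B(k,\cdot)$, $D_1$ and $D_2$ are increasing.

In all cases a correction does not decrease any surplus, and it lowers $k_+$ by at most one. This gives the threshold $a'+k'_++6$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:track}]
A regular move does not decrease $\psi-\varphi_j$, since $v\le1/(\kappa+1)$. After a correction this difference exceeds $-1/(\kappa+1)$. This proves the lower bound.

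For the upper bound, we show by induction that $\psi\le\varphi_j$ if $k>k_0$, and that $\psi\le\varphi_j+1$ if $k=k_0$. A step with a correction leaves $\psi$ unchanged, and it leads from $k_0$ back to $k_0$. So it preserves the claim. A step without a correction ends with $\psi\le\varphi_{j+1}$ or with $k=k_0$. In the latter case it was a down move from a state with $k>k_0$, so the new position is at most $\varphi_j+1/(\kappa+1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
Write $\varphi=\varphi_j$ and $\delta=e-\varphi-50$. Then $u=\rho^\delta$ and $w\le\sigma^{\delta-8}$. Let $C(e)\ge1$. Then $u+w\ge1$, so $\delta>-1$, and $w\le\bar u/5$ by Proposition~\ref{prop:est}. As $C(e)>0$ and $w<u$, we have $h<u$. This means $\beta^\delta>\sigma^{\varphi-a-20}$. If $\varphi-a\ge20$, then $\sigma\ge\beta^\kappa$ gives $\delta>\kappa(\varphi-a-20)$. So in every case $\delta>\kappa(\varphi-a)_+-41$, that is,
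\[
e>\varphi+\kappa(\varphi-a)_++9.
\]
On the other hand, $a+k=\psi+\kappa(\psi-a)$ for $k\ge0$, and $a\le\psi+1$ for $k<0$. Lemma~\ref{lem:track} gives $a+k_+\le\varphi+\kappa(\varphi-a)_++3$. Hence $e\ge a+k_++6$.

By Proposition~\ref{prop:est}, $f\le\bar u+w\le6u/(5q)$. If $h\ge w$, then $f=f_1\ge0$. If $h<w$, then $f\ge\bar u-2w\ge3\bar u/5\ge u/(4q)$. Finally, in a symmetric state with $u\ge4q$ we have $h<w\le\bar u/5$. So $C(e)\ge u-h\ge1$, and the last bound on $f$ applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We have $\sum_zf(e,z)=C(e)-C(e-1)$. So $F$ has at most $C(e-1)$ slots of level at most $e-1$. By the first part of Proposition~\ref{prop:flow},
\begin{equation}\label{eq:arr}
\text{$F$ has at most $C'(e)$ slots of updated level at most $e$.}
\end{equation}
Suppose that $z\ne y$ and $F(e,z)\ge1$. Then~\eqref{eq:arr} gives $C'(e+1)\ge1$, and the second part of Proposition~\ref{prop:flow} gives $F'(e+1,z)\ge F(e,z)$. So the reservoir satisfies~\eqref{eq:label}, as does the front.

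Let $e_*$ be the least level with $C'(e_*)\ge1$. By~\eqref{eq:arr}, no slot of $F$ has updated level below $e_*$. For $e\ge e_*$, the number of slots of $F'$ of level at most $e$ is at least
\[
C'(e)-C'(e_*-1)-q(e-e_*+1)\ >\ C'(e)-1-q(e-e_*+1).
\]
So the surpluses of the reservoir at levels at most $e$, being integers, have sum at least $-q(e-e_*+1)$. By Lemma~\ref{lem:size}, $e_*\ge a'+k'_++6$. By Lemma~\ref{lem:front}, the front has surplus at least $q$ at each level from $e_*$ on, and nonnegative surplus below. Lemma~\ref{lem:hall} applies to the union.
\end{proof}

\subsection{Proofs of propositions}\label{sec:props}

\begin{proof}[Proof of Proposition~\ref{prop:est}]
1. From $\rho^v=\beta$ we get $\alpha^v=\beta^{v-1}\le(3/2)^{-1/2}$. Hence $\nu\le\alpha^v/(1-\alpha^{10})\le1$. Also $\nu\ge\alpha^v-\alpha^{10}$. By concavity and by Taylor's formula,
\[
\beta^{1-v}\le v+(1-v)\beta,\qquad \alpha^{1-v}\le v+(1-v)\alpha-\tfrac12v(1-v)(1-\alpha)^2.
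\]
Using $\beta+Q\alpha=q$ and $v,\alpha\le1/2$, we obtain
\[
q\alpha^v-\theta=\alpha^v\bigl(q-\beta^{1-v}-Q\alpha^{1-v}\bigr)\ge\alpha Qv/16.
\]
Moreover $1/v=1+\log_\beta\sigma\le1+3(\sigma-1)\le\sigma^2$. Thus $q\alpha^v-\theta\ge q\alpha^3/32\ge q\alpha^8$. It follows that $q\nu-\theta\ge q(\alpha^8-\alpha^{10})\ge2q\alpha^{10}$.

2. In a symmetric state $k\le0$, so $a\ge\psi\ge\varphi_j-1$. Hence $h\le\sigma^{e-\varphi_j-69}$, whereas $w\ge\sigma^{e-\varphi_j-59}$.

3. Let $\delta=e-\varphi_j-50$, so that $u=\rho^\delta$ and $w\le\sigma^{\delta-8}$. If $u+w\ge1$, then $\delta>-1$. Therefore $w/u\le\sigma^{-8}\beta^{-\delta}\le\sigma^{-7}\le1/(32q)$, using $\beta\le\sigma$ and $q\le\sigma^2$.

4. Split $f$ according to the two summands in~\eqref{eq:C}:
\begin{align*}
z=\ell:\quad&f_1=(1-\alpha)(u/\beta-h)_+,&f_2&=(\nu w-h)_+-\alpha(w-h)_+,\\
z\ne\ell:\quad&f_1=\frac{(u-h)_+-(u/\beta-h)_+}Q,&f_2&=\frac{(w-h)_+-(\nu w-h)_+}Q.
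\end{align*}
The claims about $f_2$ follow from $\nu\le1$. Both versions of $f_1$ are nonnegative, homogeneous, nonincreasing and $1$-Lipschitz in $h$. Both equal $\bar u$ at $h=0$, because $\beta-1=Q(1-\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
1. Corrections do not change $a$. So $C'=C^\up$ after an up move and $C'=C^\dn$ after a down move. For $y=\ell$ the claim holds with equality. For $y\ne\ell$ it is equivalent to
\begin{equation}\label{eq:cons}
C^\up(e)+QC'(e)\ge C(e)+QC(e-1).
\end{equation}
In a symmetric state $C'=C^\up$. By~\eqref{eq:C} and the first two parts of Proposition~\ref{prop:est},
\[
qC^\up(e)\ge qu/\beta+q\nu w-2qh\ge qu/\beta+\theta w\ge C(e)+QC(e-1).
\]
In any other state $C'=C^\dn$. Since $Q\alpha\le1$ and $q\nu\ge\theta$, subadditivity of $x\mapsto x_+$ gives
\begin{align*}
(1-Q\alpha)(u/\beta-h)_++Q(u/\beta-\alpha h)_+&\ge(u-h)_+,\\
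(\nu w-h)_++Q(\nu w-\alpha h)_+&\ge\theta(w-h)_+.
\end{align*}
By~\eqref{eq:C}, the sum of these two inequalities is~\eqref{eq:cons}.

2. At time $j+1$ and level $e+1$, the three quantities are $u'=\sigma u$, $w'=\sigma\nu w\le\sigma w$ and $h'\in\{h,\sigma h\}$. Since $C(e)\ge1$, we have $\bar u\ge5w$. If $h'\le\sigma w$, the last part of Proposition~\ref{prop:est} gives
\[
f'(e+1,z)\ge\sigma\bar u-h'-w'\ge2(\bar u-2w)\ge\bar u+w\ge f(e,z).
\]
If $h'>\sigma w$, then $h>w$ and $h'>w'$, so $f_2$ vanishes at both times. The old state is then not symmetric, so $\ell'=\ell$. Hence
\[
f'(e+1,z)=f_1(\sigma u,h')\ge f_1(\sigma u,\sigma h)=\sigma f(e,z)\ge f(e,z).\qedhere
\]
\end{proof}

\subsection{Encoding and decoding}
It remains to justify the running time in Theorem~\ref{th:main}. Only levels between $-O(N)$ and $t$ are used. The numbers $\alpha$, $\beta$, $u$, $w$ and $h$ lie in $\mathbb Q(\sqrt5)$ and have polynomial bit length. Finding $\omega_j$ requires only polynomially many digits of $\alpha^{\varphi_j}$. The comparisons that define $K$ and the state are comparisons between integer powers of such numbers. So all slot counts along a given received word can be computed in polynomial time.

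Represent a slot by its level, its label and an index. Each injection constructed above can be taken to shift $O(qN)$ intervals of indices. It can therefore be evaluated and inverted in polynomial time.

\medskip\noindent
\textbf{Encoding procedure.} The sender follows the slot of its message through the received symbols and transmits the label of the current slot.

\medskip\noindent
\textbf{Decoding procedure.} The receiver computes the slot counts along $\y$. By~\eqref{eq:dec}, the true message occupies a slot of level at most $t-\lceil(N-|\y|)/2\rceil$. There is only one such slot: otherwise, following the labels of two of them alternately would leave two slots of level at most $t$ at time $N$. The receiver finds this slot and inverts the injections back to time $0$.

\section{Conclusion}\label{sec:concl}
We have determined the size of optimal feedback insertion-deletion codes up to an absolute constant factor, for every alphabet, length and number of errors. The same estimate holds when substitutions are allowed and each type of error has its own budget. Having to repeat a symbol until it arrives costs at most a constant factor.

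We made no attempt to optimize the constants, and the one in the lower bound is very small. The exact value of $M_q(n,t)$ remains open, and by Example~\ref{ex:gap} it is not always $S_q(n+t,t)$. We do not know whether the ratio of these two quantities tends to $1$ when $t/n$ is fixed. Another question is what rate is achievable when the feedback arrives with a delay.

\begin{thebibliography}{99}
\bibitem{Lev} \textit{Levenshtein V.I.} Binary codes capable of correcting deletions, insertions, and reversals // Dokl. Akad. Nauk SSSR. 1965. V.~163. No.~4. P.~845--848.

\bibitem{CR} \textit{Cheraghchi M., Ribeiro J.} An overview of capacity results for synchronization channels // IEEE Trans. Inform. Theory. 2021. V.~67. No.~6. P.~3207--3232.

\bibitem{CDR} \textit{Con R., Doron D., Ribeiro J.} The insertion list-decoding capacity and an improved bound on the deletion list-decoding capacity // arXiv:2607.03989. 2026.

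\bibitem{Ber} \textit{Berlekamp E.R.} Block coding with noiseless feedback. PhD Thesis, Massachusetts Institute of Technology, 1964.

\bibitem{Zig} \textit{Zigangirov K.Sh.} On the number of correctable errors for transmission over a binary symmetrical channel with feedback // Problems Inform. Transmission. 1976. V.~12. No.~2. P.~85--97.

\bibitem{Hor} \textit{Horstein M.} Sequential transmission using noiseless feedback // IEEE Trans. Inform. Theory. 1963. V.~9. No.~3. P.~136--143.

\bibitem{Spe} \textit{Spencer J.} Ulam's searching game with a fixed number of lies // Theoret. Comput. Sci. 1992. V.~95. P.~307--321.

\bibitem{ADL} \textit{Ahlswede R., Deppe C., Lebedev V.} Non-binary error correcting codes with noiseless feedback, localized errors, or both // Ann. European Acad. Sci. 2005. V.~1. P.~285--309.

\bibitem{Leb} \textit{Lebedev V.S.} Coding with noiseless feedback // Problems Inform. Transmission. 2016. V.~52. No.~2. P.~103--113.

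\bibitem{RJLP} \textit{Ruzomberka E., Jang Y., Love D.J., Poor H.V.} Adversarial channels with $O(1)$-bit partial feedback // arXiv:2305.14541. 2023.

\bibitem{MPVW} \textit{Maringer G., Polyanskii N., Vorobyev I., Welter L.} Feedback insertion-deletion codes // arXiv:2010.15928. 2020.

\bibitem{Sch} \textit{Schalkwijk J.} A class of simple and optimal strategies for block coding on the binary symmetric channel with noiseless feedback // IEEE Trans. Inform. Theory. 1971. V.~17. No.~3. P.~283--287.

\bibitem{Veu} \textit{Veugen T.} A simple class of capacity-achieving strategies for discrete memoryless channels with feedback // IEEE Trans. Inform. Theory. 1996. V.~42. No.~6. P.~2221--2228.

\bibitem{CE} \textit{Cooper J.N., Ellis R.B.} Linearly bounded liars, adaptive covering codes, and deterministic random walks // arXiv:0909.0029. 2009.
\end{thebibliography}

\end{document}
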